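\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{remark}
\newtheorem*{org}{Organization}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Gradient flows and collapsing]{Gradient flows and collapsing without proper extremal subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C23}
\keywords{Alexandrov spaces, collapse, gradient flows, extremal subsets}

\begin{document}

\begin{abstract}
By theorems of Perelman and Fujioka, an Alexandrov space collapsing to a space without proper extremal subsets has the homotopy exact sequence and the cohomology spectral sequence of a fibration.
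We give a short self-contained proof.
It uses neither Perelman's fibration theorem nor his theorem on product neighborhoods.
Every homotopy that we construct in the collapsing space is the gradient flow of a minimum of finitely many functions made from distance functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov's compactness theorem reduces many questions on the topology of Alexandrov spaces to a local one: what can be said about a space $M$ that lies close to a given compact space $X$ and has the same lower curvature bound?
If the dimensions agree, the two spaces are homeomorphic by Perelman's stability theorem (see \cite{K:stab}).
If $\dim X<\dim M$, one hopes that $M$ fibers over $X$.
This was proved by Yamaguchi \cite{Y} for Riemannian manifolds, and recently by Jiang-Yao \cite{JY} for Alexandrov spaces without boundary when every point of $X$ is almost Euclidean.

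In general, singular fibers may appear over the extremal subsets of $X$.
Perelman \cite{Per:col} showed that if there are no proper ones, then $M$, $X$, and a regular fiber $F$ satisfy the homotopy exact sequence of a fibration up to any degree prescribed in advance.
Fujioka \cite{F} removed the bound on the degree and added a spectral sequence.
Our purpose is to give a simpler proof of his theorem.
Fiber data and regular fibers are recalled in Section \ref{sec:adm}.

\begin{thm}[{\cite[Theorem 1.3]{F}}]\label{thm:main}
Let $X$ be a compact $k$-dimensional Alexandrov space of curvature $\ge\kappa$ without proper extremal subsets.
Fix fiber data on $X$ and an integer $n>k$.
There is $\mu>0$ such that every $n$-dimensional Alexandrov space $M$ of curvature $\ge\kappa$ that is $\mu$-close to $X$, with regular fiber $F$, has the following properties.
\begin{enumerate}
\item $\pi_i(M,F)\cong\pi_i(X)$ for every $i$.
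Hence there is an infinite exact sequence
\[\cdots\to\pi_{i+1}(X)\to\pi_i(F)\to\pi_i(M)\to\pi_i(X)\to\pi_{i-1}(F)\to\cdots.\]
\item For arbitrary coefficients, there is a spectral sequence converging to $H^\ast(M)$ with $E_2=\check H^\ast(\mathcal U;\mathcal H^\ast)$, where $\mathcal U$ is a good cover of $X$ and $\mathcal H^\ast$ is a locally constant presheaf on $\mathcal U$ with group $H^\ast(F)$.
Moreover $\chi(M)=\chi(X)\chi(F)$.
If $X$ is simply connected and $H^\ast(F)$ is free and finitely generated over the coefficient ring, then $E_2=H^\ast(X)\otimes H^\ast(F)$.
\end{enumerate}
\end{thm}

The only complete proof known to us, that of \cite{F}, has three layers.
The first is Perelman's Morse theory \cite{Per:mor}, namely canonical neighborhoods and the fibration theorem, which depends on Siebenmann's deformation theory of homeomorphisms.
The second is the existence of product neighborhoods at all points \cite{Per:col}, together with a comparison of regular fibers based on parallel transport \cite{Pet:para}.
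The third consists of the good coverings of Mitsuishi-Yamaguchi \cite{MY} and a homotopy lifting property derived from them.

We assume none of these results.
Our proof rests on the following observation.
Consider a convex set $U=\{h_0>0,\dots,h_l>0\}$ in $X$, where the $h_i$ are strictly concave and made from distance functions.
Multiplying the $h_i$ by different positive constants changes neither $U$ nor its lift to $M$, but it may move the maximum point of $\min h_i$.
We call the points obtained in this way the \emph{centers} of $U$.
A gradient flow shrinks the lift of $U$ to the lift of a small neighborhood of any center, so all centers have the same local homotopy type in $M$.
There turn out to be enough centers to force the set where this type is not locally constant to be extremal, and hence empty.
The same kind of flow pushes a lifted neighborhood into the regular fiber in finite time.
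A lemma of Quillen then takes the place of the homotopy lifting property.

\begin{rem}\label{rem:credit}
Several ideas are taken from earlier work.
Proving that a bad set is extremal by reverse induction on the number of functions is Perelman's strategy \cite[2.2, 2.3]{Per:col}.
Admissible functions, their scalar product, the construction of strictly concave functions, and the vector $v$ in Lemma \ref{lem:gap} come from \cite{Per:mor}; we include the short proofs that we need.
The centers of an obtuse cell play the role of the core of a canonical neighborhood, and correspond to the critical points of a strictly concave tight map in \cite[\S8]{Pet:semi}.
Writing a map as $(h_1-h_0,\dots,h_l-h_0)$ with $h$ tight also appears in \cite{JY}.
Coverings by superlevel sets of concave functions are due to \cite{MY} (see also \cite[\S7]{KLP}), and lifting them to a collapsing space is the idea of \cite{F}.
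\end{rem}

\begin{rem}
Petrunin \cite[\S2.3]{Pet:semi} proposed to prove Perelman's theorem by approximating arbitrary homotopies with compositions of gradient flows.
We know of no published proof of that approximation statement, and we do not use it.
The extension of Theorem \ref{thm:main} to extremal subsets \cite[Theorem 1.5]{F} is not treated here.
\end{rem}

\begin{org}
Section \ref{sec:note} fixes notation.
Section \ref{sec:pre} lists the standard facts that we quote and proves three lemmas on admissible functions.
In Section \ref{sec:prf} we introduce cells, show that nested cells have homotopy equivalent lifts (Proposition \ref{prop:nest}), and deduce Theorem \ref{thm:main}.
\end{org}

\section{Notation and conventions}\label{sec:note}

The numbers $n$ and $\kappa$ and the compact $k$-dimensional space $X$ are fixed.
We assume $k\ge1$, since $F=M$ when $X$ is a point.
The absence of proper extremal subsets is not used before Proposition \ref{prop:nest}.

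We give $X\sqcup M$ a metric in which each of the two spaces lies in the open $\mu$-neighborhood of the other.
For $a\in X$, we choose $\hat a\in M$ with $|a\hat a|<\mu$.
A statement holds \emph{for small $\mu$} if it holds for all such $M$ once $\mu$ is below a threshold depending only on $n$, $\kappa$, $X$, and the objects already chosen on $X$.

Inequalities between vectors of $\mathbb R^l$ are meant in every coordinate.
For open sets, $V\Subset U$ means $\bar V\subset U$.
A set is \emph{convex} if it contains every shortest path between two of its points.
A function is \emph{$\lambda$-concave} on a set if its second derivative is at most $\lambda$, in the sense of distributions, along unit speed shortest paths in that set.
It is \emph{strictly concave} if this holds with some $\lambda<0$.

\section{Preliminaries}\label{sec:pre}

\subsection{Alexandrov spaces}\label{sec:alex}

We use basic comparison geometry \cite{BGP} and gradient flows \cite[\S\S1--2]{Pet:semi}.
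Let $T_x$ and $\Sigma_x$ be the tangent cone and the space of directions at $x$, and let $\Uparrow_x^a\subset\Sigma_x$ be the set of directions of shortest paths to $a$.
For each $w\in T_x$, the function $\langle\cdot,w\rangle$ is convex on $T_x$.
The points with $T_x=\mathbb R^k$ are dense in $X$ \cite{OS}.
Away from $a$, the function $\dist_a$ is $\lambda$-concave with $\lambda$ depending only on $\kappa$ and a lower bound for the distance to $a$, and
\[d_x\dist_a(w)=-\max\{\langle\eta,w\rangle\mid\eta\in{\Uparrow_x^a}\}.\]

A semiconcave function $g$ has a gradient, characterized by
\[d_xg(w)\le\langle\nabla_xg,w\rangle\quad(w\in T_x),\qquad d_xg(\nabla_xg)=|\nabla_xg|^2.\]
Its gradient curves are locally Lipschitz, have right tangent vector $\nabla g$, and exist as long as they stay in a compact part of the domain.
They form a continuous flow for $t\ge0$.
Angles between shortest paths are lower semicontinuous under Gromov-Hausdorff convergence, with or without collapse.
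So is $|\nabla g|$, for convergent sequences of $\lambda$-concave functions with fixed $\lambda$.

A closed set $E\subset X$ is \emph{extremal} \cite{PP} if $d_p\dist_q\le0$ whenever $q\notin E$ and $p$ is a local minimum point of $\dist_q|_E$.
It is \emph{proper} if it is neither empty nor $X$.

\subsection{Regular admissible maps}\label{sec:adm}

An \emph{admissible function} is a finite sum
\[f=\sum_\alpha\varphi_\alpha\circ\dist_{a_\alpha},\]
where the $\varphi_\alpha:\mathbb R\to\mathbb R$ are smooth and nondecreasing.
The representation is part of the data.
We call the $a_\alpha$ the \emph{poles} of $f$ and work only away from them, where $f$ is semiconcave.
The numbers $s_\alpha=\varphi_\alpha'(|a_\alpha x|)\ge0$ are its \emph{weights} at $x$.
The \emph{lift} $\hat f$ is given by the same formula with poles $\hat a_\alpha$, and its semiconcavity constant does not depend on $M$.

If $f'$ is another admissible function, with poles $b_\beta$ and weights $t_\beta$, put
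\[[f,f']_x:=\sum_{\alpha,\beta}s_\alpha t_\beta\cos\angle(\Uparrow_x^{a_\alpha},\Uparrow_x^{b_\beta}),\]
where $\angle$ is the least angle between the two sets.
This expression is symmetric and additive in each argument.
By the semicontinuity of angles, it is upper semicontinuous in $x$, and remains so when we pass to lifts.

\begin{dfn}
A tuple $f=(f_1,\dots,f_l)$ of admissible functions is \emph{obtuse} at $x$ if $[f_i,f_j]_x<0$ for all $i\neq j$.
It is \emph{regular} at $x$ if, in addition, some $\xi\in\Sigma_x$ satisfies $d_xf_i(\xi)>0$ for all $i$.
\end{dfn}

\emph{Fiber data} consist of a point $p\in X$ and a map $f=(f_1,\dots,f_k)$ that is regular at $p$ and injective on a compact neighborhood of $p$.
The \emph{regular fiber} $F$ is the set of $y\in M$ within distance $\mu$ of this neighborhood such that $\hat f(y)=f(p)$.
By injectivity, $F$ lies in any prescribed ball around $p$ for small $\mu$, so the choice of the neighborhood is immaterial.

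This includes the regular fibers of \cite{Per:col} and \cite{F}.
Regularity is defined there with comparison angles, which is a stronger requirement, and $f$ may be composed with a homeomorphism between open sets of $\mathbb R^k$, which does not change $F$.

\begin{lem}[cf.\ \cite{Per:mor}]\label{lem:conc}
Let $B\subset X$ be an open ball, $p\notin\bar B$, and $\varepsilon,\Lambda>0$.
There is an admissible function $u$ with poles in $B$ which is $(-\Lambda)$-concave near $p$ and whose weights at $p$ add up to $\varepsilon$.
\end{lem}

\begin{proof}
Let $c$ and $C$ denote positive constants depending only on $X$ and $B$.
For small $\delta>0$, volume comparison gives $\delta$-separated points $a_1,\dots,a_m\in B$ with $m\ge c\delta^{-k}$.
Let $\xi$ be the direction of a shortest path at an interior point $x\notin B$, and choose $\eta_\alpha\in{\Uparrow_x^{a_\alpha}}$.
Then $T_x=\mathbb R\xi\times T'$, where $T'$ is a nonnegatively curved cone of dimension $k-1$.
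By hinge comparison, the vectors $|xa_\alpha|\eta_\alpha$ are $c\delta$-separated.
If $|\langle\xi,\eta_\alpha\rangle|<\delta$ for all $\alpha$, they lie in the product of an interval of length $C\delta$ and a ball of radius $C$ in $T'$, whence $m\le C\delta^{1-k}$.
We can therefore fix $\delta$, independently of $x$ and $\xi$, so that $|\langle\xi,\eta_\alpha\rangle|\ge\delta$ for at least one $\alpha$.

Put $u=\frac\varepsilon m\sum\varphi_\alpha\circ\dist_{a_\alpha}$, where $\varphi_\alpha'(|a_\alpha p|)=1$ and $\varphi_\alpha''=-L$ near $|a_\alpha p|$.
Close to $p$ we have $0\le\varphi_\alpha'\le2$, and each $\dist_{a_\alpha}$ is $\lambda$-concave with $\lambda\ge0$ independent of $L$.
Along a shortest path, the derivative of $\dist_{a_\alpha}$ is $-\langle\xi,\eta_\alpha\rangle$ almost everywhere.
Hence $u''\le\varepsilon(2\lambda-L\delta^2/m)$ near $p$, and it remains to take $L$ large.
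\end{proof}

\begin{lem}\label{lem:ext}
\begin{enumerate}
\item A tuple that is obtuse at a point of $X$ has at most $k+1$ members.
\item Let $f=(f_1,\dots,f_l)$ be regular at $p\in X$.
There is an admissible function $h_0$ with $h_0(p)=0$ such that, with
\begin{equation}\label{eq:h}
h_i:=h_0+f_i-f_i(p)\qquad(1\le i\le l),
\end{equation}
the functions $h_0,\dots,h_l$ are strictly concave and obtuse near $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)
Obtuseness is an open condition, so we may work at a point with $T_x=\mathbb R^k$.
To each member associate a vector $\sum s_\alpha\eta_\alpha$, where $\eta_\alpha\in{\Uparrow_x^{a_\alpha}}$.
These vectors have pairwise negative scalar products, so there are at most $k+1$ of them.

(2)
We may take the direction $\xi$ in the definition of regularity to be that of a shortest path.
For an interior point $b$ of this path, $\Uparrow_p^b=\{\xi\}$ and so $[f_i,\dist_b]_p=-d_pf_i(\xi)<0$.
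As $a\to b$, the sets $\Uparrow_p^a$ tend to $\xi$.
Thus there are $\sigma>0$ and a small ball $B$ around $b$ such that $[f_i,\dist_a]_p\le-\sigma$ for all $i$ and all $a\in B$.
Apply Lemma \ref{lem:conc} with $\varepsilon=\sigma/2$ and with $\Lambda$ larger than the semiconcavity constants of the $f_i$, and put $h_0=u-u(p)$.
All the $h_i$ are strictly concave near $p$.
Since $[f_i,h_0]_p\le-\sigma\varepsilon$ and $[h_0,h_0]_p\le\varepsilon^2<\sigma\varepsilon$, additivity shows that they are obtuse.
\end{proof}

The next lemma will be applied both in $X$ and in $M$.

\begin{lem}\label{lem:gap}
Let $h_0,\dots,h_l$ be admissible and $g=\min h_i$.
If $h_j(x)>g(x)$, then
\[d_xh_j(\nabla_xg)\le\max_{i\neq j}\,[h_i,h_j]_x.\]
In particular, if the tuple is obtuse at $x$ and $\nabla_xg=0$, then all $h_i(x)$ are equal.
\end{lem}

\begin{proof}
Given $v_1,v_2\in T_x$, let $v_3$ be twice a midpoint between them.
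By convexity, $\langle v_3,w\rangle\le\langle v_1,w\rangle+\langle v_2,w\rangle$ for every $w$.
Let $a_\alpha$ and $s_\alpha$ be the poles and weights of $h_j$, and choose $\eta_\alpha\in{\Uparrow_x^{a_\alpha}}$.
Iterating the midpoint construction gives $v\in T_x$ with
\[\langle v,w\rangle\le\sum_\alpha s_\alpha\langle\eta_\alpha,w\rangle\qquad(w\in T_x).\]
The first variation formula yields $d_xh_j(w)\le-\langle v,w\rangle$ for every $w$.
Taking for $w$ the directions to the poles of $h_i$, it also yields $d_xh_i(v)\ge-[h_i,h_j]_x$.
Since $h_j$ does not realize the minimum at $x$, we have $d_xg\ge\min_{i\neq j}d_xh_i$.
Therefore
\[d_xh_j(\nabla_xg)\le-\langle v,\nabla_xg\rangle\le-d_xg(v)\le\max_{i\neq j}\,[h_i,h_j]_x.\qedhere\]
\end{proof}

\subsection{Open coverings}\label{sec:cov}

Let $\{W_\alpha\}$ be a finite open covering of a metric space $Y$, with nerve $N$.
For a simplex $A$ of $N$, write $W_A=\bigcap_{\alpha\in A}W_\alpha$.
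The homotopy colimit $\Delta$ of the diagram $A\mapsto W_A$ projects to $Y$ and to $|N|$.
Its fiber over a vertex $\alpha$ of $N$ is $W_\alpha$, which maps to $Y$ by inclusion.
We quote the following classical facts.

\begin{thm}\label{thm:top}
\begin{enumerate}
\item The map $\Delta\to Y$ is a homotopy equivalence.
If all $W_A$ are contractible, then $Y\simeq|N|$ \textup{(\cite[4.1]{S}, \cite[4G.2, 4G.3]{H})}.
\item If all inclusions $W_{A'}\subset W_A$, $A\subset A'$, are homotopy equivalences, then $\Delta\to|N|$ is a quasifibration \textup{(\cite[\S1, Lemma in the proof of Theorem B]{Q})}.
In particular $\pi_i(\Delta,W_\alpha)\cong\pi_i(|N|)$ for all $i$.
\item There is a spectral sequence converging to $H^\ast(Y)$, with
\[E_1^{p,q}=\prod_{\dim A=p}H^q(W_A)\]
and with the \v Cech coboundary as first differential \textup{(\cite[\S15]{BT})}.
\end{enumerate}
\end{thm}

\section{Proof of the main theorem}\label{sec:prf}

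\subsection{Cells and their centers}\label{sec:cell}

\begin{dfn}\label{dfn:cell}
Let $h=(h_0,\dots,h_l)$ be a tuple of admissible functions and let $\Omega\subset X$ be open.
Suppose that $\{x\in\bar\Omega\mid h(x)\ge0\}$ is a convex subset of $\Omega$ containing no poles, and that every $h_i$ is strictly concave on it.
Then
\[U=\{x\in\Omega\mid h(x)>0\},\]
if nonempty, is called a \emph{cell}; we regard $h$ and $\Omega$ as part of it.
Its \emph{lift} is
\[\hat U=\{y\in M\mid\dist(y,\Omega)<\mu,\ \hat h(y)>0\}.\]
A point $x\in U$ is a \emph{center} if no $y\in U$ satisfies $h(y)>h(x)$.
The cell is \emph{obtuse} if $h$ is obtuse at every point of $\bar U$.
\end{dfn}

By concavity, $U$ is convex and $\bar U=\{x\in\bar\Omega\mid h(x)\ge0\}$.
Also, $x$ is a center if and only if there is no direction at $x$ in which all the $h_i$ have positive derivative.
The maximum point of $\min h_i$ is always a center.
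The set $\{x\in U\mid h(x)>c\}$, for $c\ge0$, and the intersection of two cells are again cells if nonempty.

By compactness, $\hat U$ lies in any prescribed neighborhood of $\bar U$ for small $\mu$.
In particular, the condition involving $\Omega$ plays no role near the boundary of $\hat U$.
It follows that, for small $\mu$, the gradient flow of $\min\hat h_i$ preserves $\hat U$ and exists there for all time, lifting commutes with intersection, and $V\Subset U$ implies $\hat V\Subset\hat U$.

\begin{lem}\label{lem:small}
\begin{enumerate}
\item Suppose that admissible functions $h_0,\dots,h_l$ vanish at $p$, are strictly concave near $p$, and do not all have positive derivative in any one direction at $p$.
For small $\delta>0$, the functions $h_i+\delta$ define a cell with center $p$.
These cells shrink to $p$ as $\delta\to0$.
\item Every point is a center of arbitrarily small cells.
\end{enumerate}
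\end{lem}

\begin{proof}
(1)
Let the $h_i$ be $(-2\varepsilon)$-concave on a ball $B(p,3r)$ without poles.
Then $\min h_i(x)\le-\varepsilon|px|^2$ on this ball.
Shortest paths between points of $B(p,r)$ stay in the ball, so we can take $\Omega=B(p,r)$ and $\delta<\varepsilon r^2$.

(2)
Choose points $q_i$ whose directions from $p$ are $\pi/4$-dense in $\Sigma_p$.
Take $u$ from Lemma \ref{lem:conc} with $\varepsilon=1/2$ and $\Lambda$ large.
Since $\cos(\pi/4)>1/2$, part (1) applies to the functions $\dist_{q_i}+u$, normalized to vanish at $p$.
\end{proof}

\begin{lem}\label{lem:flow}
Every cell $U$ is contractible.
If $g=\min h_i$ and $0<t<\max_Ug$, then $\{y\in\hat U\mid\hat g(y)>t\}\hookrightarrow\hat U$ is a homotopy equivalence for small $\mu$.
\end{lem}

\begin{proof}
Let $z$ be the unique maximum point of $g$ on $\bar U$.
Concavity along shortest paths to $z$ gives
\[|\nabla g|\ge\sigma:=(g(z)-t)/\diam U\qquad\text{on }\bar U\cap\{g\le t\}.\]
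Along the gradient flow, $g$ grows at the rate $|\nabla g|^2$.
As $t<g(z)$ is arbitrary, the flow on $U$ converges uniformly to $z$, so $U$ is contractible.

By semicontinuity, $|\nabla\hat g|\ge\sigma/2$ on $\hat U\cap\{\hat g\le t\}$ for small $\mu$.
The flow of $\hat g$ preserves both $\hat U$ and $\hat U\cap\{\hat g>t\}$, and at time $4t/\sigma^2$ it maps the first set into the second.
This map is a homotopy inverse of the inclusion.
\end{proof}

For cells $V\Subset U$, we write $V\sim U$ if $\hat V\hookrightarrow\hat U$ is a homotopy equivalence for small $\mu$.
If $W\Subset V\Subset U$, any two of the relations $W\sim V$, $V\sim U$, $W\sim U$ imply the third.

Now let $x$ be a center of $U$.
The functions $h_i/h_i(x)$ define the same set $U$ and the same lift $\hat U$.
Their minimum is strictly concave and attains its maximum value $1$ at $x$.
Consequently the cells
\[U(x,t):=\{y\in U\mid h(y)>t\,h(x)\}\qquad(0<t<1)\]
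have center $x$ and shrink to $x$ as $t\to1$, and Lemma \ref{lem:flow} gives
\begin{equation}\label{eq:center}
U(x,t)\sim U.
\end{equation}

\begin{lem}\label{lem:common}
If two cells $V\Subset U$ have a common center, then $V\sim U$.
\end{lem}

\begin{proof}
Let $x$ be the center and choose $s$ and $t$ with $V(x,s)\Subset U(x,t)\Subset V\Subset U$.
Lift these three inclusions.
By \eqref{eq:center}, the composite of the first two and that of the last two are homotopy equivalences.
So the middle one has a left and a right homotopy inverse, and all three are homotopy equivalences.
\end{proof}

\subsection{Regular fibers}\label{sec:fiber}

\begin{prop}\label{prop:fiber}
Let $(f,p)$ be fiber data.
There are arbitrarily small cells $U\ni p$ such that every point of $U$ is a center and $F\hookrightarrow\hat U$ is a homotopy equivalence for small $\mu$.
\end{prop}

\begin{proof}
Take $h=(h_0,\dots,h_k)$ from Lemma \ref{lem:ext}(2).
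It is not regular at any point, for otherwise the same lemma would produce an obtuse tuple with $k+2$ members.
Thus, after adding a small constant to all the $h_i$, it defines a small obtuse cell $U\ni p$ by Lemma \ref{lem:small}(1), and every point of $U$ is a center.
For small $\mu$, equation \eqref{eq:h} gives
\[F=\{y\in\hat U\mid\hat h_0(y)=\dots=\hat h_k(y)\},\]
and semicontinuity gives $[\hat h_i,\hat h_j]\le-\sigma$ on $\hat U$ for $i\neq j$ and some $\sigma>0$.

Follow the gradient flow of $\hat g=\min\hat h_i$ in $\hat U$.
By Lemma \ref{lem:gap}, each of the bounded nonnegative functions $\hat h_j-\hat g$ decreases at rate at least $\sigma$ wherever it is positive.
It therefore reaches zero within a uniform time and then stays zero.
So the flow preserves $F$ and carries $\hat U$ into $F$ in finite time.
\end{proof}

\subsection{Saturated sets}\label{sec:sat}

This subsection concerns $X$ alone.
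Let $W\subset X$ be open.
We say that $S\subset W$ is \emph{saturated in $W$} if, for every obtuse cell contained in $W$, it contains either all of the centers or none of them.

\begin{prop}[cf.\ {\cite[2.3]{Per:col}}]\label{prop:sat}
Let $S$ be saturated in $W$ and let $\bar S$ be its closure in $W$.
The following hold for all $l\ge1$.
\begin{itemize}
\item[$(A_l)$] If $f=(f_1,\dots,f_l)$ is regular at $p\in\bar S$, then it maps every neighborhood of $p$ in $\bar S$ onto a neighborhood of $f(p)$ in $\mathbb R^l$.
\item[$(B_l)$] If an obtuse cell $U\subset W$ defined by $l$ functions meets $S$, then all its centers belong to $\bar S$.
\end{itemize}
\end{prop}

\begin{proof}
Both statements are vacuous for $l>k+1$ by Lemma \ref{lem:ext}(1).
We argue by reverse induction.

\emph{$(A_l)$ implies $(B_l)$.}
If $S$ contains a center of $U$, it contains them all.
So assume that $S\cap U$ contains a point which is not a center.
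Let $h:U\to\mathbb R^l$ be the defining map, and put
\[D:=\{c\in\mathbb R^l\mid0<c<h(y)\text{ for some }y\in U\}.\]
This set is open, and it is connected because it is a union of pairwise intersecting boxes.
The points of $U$ that are mapped into $D$ are exactly those that are not centers, and $h$ is regular at each of them.
Hence $h(\bar S\cap U)\cap D$ is nonempty, and it is open by $(A_l)$.
It is also closed in $D$, since $h:U\to(0,\infty)^l$ is proper.
Therefore $D\subset h(\bar S\cap U)$.
Given a center $x$ and $0<t<1$, we can thus find $z_t\in\bar S\cap U$ with $h(z_t)=t\,h(x)$.
Since the cells $U(x,s)$ shrink to $x$, we have $z_t\to x$ as $t\to1$.
So $x\in\bar S$.

\emph{$(A_{l+1})$ and $(B_{l+1})$ imply $(A_l)$.}
Take $h=(h_0,\dots,h_l)$ from Lemma \ref{lem:ext}(2).
If $h$ is regular at $p$, the assertion follows from $(A_{l+1})$ and \eqref{eq:h}.
Otherwise, by Lemma \ref{lem:small}(1), the functions $h_i+\delta$ define an arbitrarily small obtuse cell $U\subset W$ containing $p$.
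It meets $S$, so its centers lie in $\bar S$ by $(B_{l+1})$.
It remains to show that their images under $f$ fill a neighborhood of $f(p)$.

Let $c_0=0$ and $|c_i|<\delta/2$ for $1\le i\le l$, and let $x$ maximize $g=\min(h_i-c_i)$ on $\bar U$.
Since $g(x)\ge g(p)>-\delta/2$, the point $x$ lies in $U$.
By maximality it is a center and $\nabla_xg=0$.
Lemma \ref{lem:gap} shows that the numbers $h_i(x)-c_i$ are all equal.
By \eqref{eq:h}, this means that $f(x)=f(p)+(c_1,\dots,c_l)$.
\end{proof}

\subsection{Nested cells}\label{sec:nest}

\begin{prop}\label{prop:nest}
If $X$ has no proper extremal subsets, then $V\sim U$ for all cells $V\Subset U$.
\end{prop}

\begin{proof}
For a cell $U$ and $x\in U$, choose a cell $V\Subset U$ with center $x$.
Whether $V\sim U$ holds does not depend on this choice: compare two choices with a smaller third one by Lemma \ref{lem:common}.
Let $T(U)$ be the set of $x\in U$ for which it fails.
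We must show that $T(U)$ is always empty.
Note that $T(U)$ contains no center of $U$, and that
\begin{equation}\label{eq:T}
V\sim U\quad\Longrightarrow\quad T(V)=T(U)\cap V.
\end{equation}
Moreover, $T(U)$ is saturated in $U$.
Indeed, two centers of a cell contained in $U$ remain centers after a small positive constant is subtracted from its defining functions.
The resulting cell $V$ satisfies $V\Subset U$, and each of the two points lies in $T(U)$ exactly when $V\not\sim U$.

Let $Z$ be the complement of the union of all cells $U$ with $T(U)=\emptyset$.
It is closed, and $Z\neq X$ by Proposition \ref{prop:fiber}.

We claim that $Z$ is saturated in $X$.
Let $U$ be an obtuse cell with a center in $Z$, so that $T(U)\neq\emptyset$.
By Proposition \ref{prop:sat}$(B)$ with $W=U$ and $S=T(U)$, every center $x$ of $U$ lies in the closure of $T(U)$.
Suppose that such an $x$ belongs to a cell $U'$ with $T(U')=\emptyset$.
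For $t$ close to $1$, the cell $V=U(x,t)$ satisfies $V\Subset U'$, hence $V\sim U'$, and also $V\sim U$.
Then \eqref{eq:T} gives $T(U)\cap V=T(V)=T(U')\cap V=\emptyset$, a contradiction.
Thus $x\in Z$, which proves the claim.

Now apply Proposition \ref{prop:sat}$(A_1)$ with $W=X$, $S=Z$, and $f=\dist_q$, where $q\notin Z$.
It shows that $\dist_q|_Z$ has no local minimum at a point where $\dist_q$ has positive derivative in some direction.
That is, $Z$ is extremal.
By hypothesis, $Z=\emptyset$.

Finally, let $U$ be any cell and $x\in U$.
Choose a cell $U'\ni x$ with $T(U')=\emptyset$ and a cell $V\Subset U\cap U'$ with center $x$.
Then $V\sim U'$, so $T(V)=\emptyset$ by \eqref{eq:T}.
It follows that $V$ is disjoint from $T(U)$ if $V\sim U$, and is contained in $T(U)$ otherwise.
Thus $T(U)$ is open and closed in the connected set $U$.
As it misses the centers, it is empty.
\end{proof}

\subsection{Homotopy groups and cohomology}\label{sec:end}

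Assume that $X$ has no proper extremal subsets.
Let $\mathcal U=\{U_\alpha\}$ be any finite covering of $X$ by cells, with nerve $N$.
Such coverings exist by Lemma \ref{lem:small}, and those used in \cite{F} are of this kind.
Every nonempty intersection $U_A$ is a cell and hence contractible.
So $\mathcal U$ is a good cover and $X\simeq|N|$.

Subtract a small positive constant from all the defining functions, keeping the notation $U_\alpha$.
The new cells still cover $X$ with nerve $N$, and now their closures also have nerve $N$.
Hence, for small $\mu$, the lifts $\hat U_\alpha$ form an open covering of $M$ with nerve $N$, and its intersections are the lifts $\hat U_A$.

For simplices $A\subset A'$, choose a cell $V\Subset U_{A'}$.
Proposition \ref{prop:nest} gives $V\sim U_{A'}$ and $V\sim U_A$.
Next, let $(f,p)$ be the fiber data, choose $U_{\alpha_0}\ni p$, and take a cell $V_0\Subset U_{\alpha_0}$ as in Proposition \ref{prop:fiber}.
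Then $V_0\sim U_{\alpha_0}$.
Only finitely many cells are involved, so for small $\mu$ all the inclusions
\begin{equation}\label{eq:all}
\hat U_{A'}\hookrightarrow\hat U_A\quad(A\subset A'),\qquad F\hookrightarrow\hat V_0\hookrightarrow\hat U_{\alpha_0}
\end{equation}
are homotopy equivalences.
Since $N$ is connected, every $\hat U_A$ is homotopy equivalent to $F$.
We fix such a $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By \eqref{eq:all}, $\mathcal H^\ast(A):=H^\ast(\hat U_A)$ is a locally constant presheaf on $\mathcal U$ with group $H^\ast(F)$.
Theorem \ref{thm:top}(3), applied to $\{\hat U_\alpha\}$, gives the spectral sequence.
If $X$ is simply connected, so is $|N|$, and the presheaf is constant.
Then $E_2=H^\ast(X;H^\ast(F))$, which equals $H^\ast(X)\otimes H^\ast(F)$ when $H^\ast(F)$ is free and finitely generated.

For the Euler characteristic, take coefficients in a field.
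Cells can also be constructed in $M$ itself, so the compact closure of $\hat V_0$ is covered by finitely many cells of $M$ contained in $\hat U_{\alpha_0}$.
Their union has the homotopy type of a finite complex by Theorem \ref{thm:top}(1), and the homotopy equivalence $\hat V_0\hookrightarrow\hat U_{\alpha_0}$ factors through it.
Thus $H^\ast(F)$ is finite-dimensional, and
\[\chi(M)=\sum_{p,q}(-1)^{p+q}\dim E_1^{p,q}=\chi(|N|)\chi(F)=\chi(X)\chi(F).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\Delta$ be the homotopy colimit of the $\hat U_A$, and choose a base point in $F$.
By \eqref{eq:all} and Theorem \ref{thm:top}(1), (2),
\[\pi_i(M,F)\cong\pi_i(M,\hat U_{\alpha_0})\cong\pi_i(\Delta,\hat U_{\alpha_0})\cong\pi_i(|N|)\cong\pi_i(X)\]
for every $i$.
The exact sequence is that of the pair $(M,F)$.
\end{proof}

\end{document}
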